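# A short proof that locally out-transitive oriented graphs are 2-dicolourable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner, and independently Aboulker, Aubian and Charbit, proved that an oriented graph in which every out-neighbourhood induces a transitive tournament can be partitioned into two acyclic induced subdigraphs. We give a self-contained proof in under a page, including the stronger form in which a prescribed transitive subtournament is monochromatic. The proof orders the vertices greedily, cuts the order once, and applies induction to the two pieces. It uses no contraction and no structure theorem.

## 1. Introduction

All digraphs are finite. An *oriented graph* has no loops, parallel arcs or directed 2-cycles. We write $u\to v$ for an arc, and $N^+(u)$ and $N^-(u)$ for the out- and in-neighbourhood of $u$. A vertex set is *transitive* if it is empty or induces a transitive tournament. An oriented graph is *locally out-transitive* if $N^+(u)$ is transitive for every vertex $u$. A *dicolouring* is a vertex colouring with no monochromatic directed cycle, and the *dichromatic number* is the least number of colours in a dicolouring.

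**Theorem 1** (Steiner [4]; Aboulker, Aubian and Charbit [1]). *Every locally out-transitive oriented graph has dichromatic number at most 2.*

This settled a conjecture of Aboulker, Charbit and Naserasr [2]; see Section 3. We prove the following stronger statement, which is Theorem 3.3 of [1] and is equivalent to Theorem 6 of [4]. Theorem 1 is the case $T=\emptyset$.

**Theorem 2.** *Let $D$ be a locally out-transitive oriented graph and let $T\subseteq V(D)$ be transitive. Then $D$ has a red/blue dicolouring in which all of $T$ is red.*

### Previous proofs

I know of two earlier proofs.

Steiner [4, Section 2] works with *out-modules*, which are sets whose vertices all have the same out-neighbours outside the set. He proves that the class is closed under contracting an out-module and under adding certain arcs. He also proves that a suitable out-module exists inside every nonempty in-neighbourhood, and that a certain subset of it is transitive. His induction then deletes that subset, contracts the rest of the module, adds arcs, and lifts a colouring of the resulting digraph.

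The shorter proof is by Aboulker, Aubian and Charbit [1, Sections 2 and 3.1], and also appears in [3, Chapter 8]. It has four stages:

1. Characterise the strongly connected *in-round* oriented graphs, which are defined by a cyclic order.
2. Show that the maximal *hubs* (strongly connected subsets of an in-neighbourhood) partition a strongly connected $D$, and that contracting them gives an in-round oriented graph.
3. Colour in-round oriented graphs.
4. Combine a colouring of the quotient with inductive colourings of the hubs.

### What is new

The theorems are known; the contribution is the proof. It shows that, for strongly connected $D$, a greedy ordering has a nonempty final segment $Y$ with three properties:

- $Y$ is disjoint from the closed out-neighbourhood $T$ of the first vertex.
- The heads of the arcs entering $Y$ form a transitive set.
- Every directed cycle that meets both $Y$ and its complement meets $T$.

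Induction on $D[Y]$ and $D-Y$ then finishes the proof. Only induced subdigraphs occur, so there are no closure lemmas to prove and no colourings to lift. The hub decomposition, the in-round characterisation and the separate colouring of in-round graphs are not needed either. The proof invokes no result from the literature.

## 2. Proof of Theorem 2

Every subset of a transitive set is transitive. Every nonempty transitive set has a unique *source*, a vertex with an arc to each other vertex of the set.

We use induction on $n=|V(D)|$, the case $n\le 1$ being trivial. If $D$ is not strongly connected, colour each strong component by induction, with its vertices in $T$ red. This suffices because every directed cycle lies in one strong component.

So assume that $D$ is strongly connected and $n\ge2$. Let $v_1$ be the source of $T$, or any vertex if $T=\emptyset$. The set $\{v_1\}\cup N^+(v_1)$ is transitive and contains $T$, so we may assume that
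$$T=\{v_1\}\cup N^+(v_1).$$

**The ordering.** We order the vertices as $v_1,\dots,v_n$. Write $V_i=\{v_1,\dots,v_i\}$, and let $B_i$ be the set of vertices outside $V_i$ that have an in-neighbour in $V_i$. We maintain the property
$$B_i\subseteq N^+(v_i), \tag{1}$$
which holds for $i=1$. For $i<n$, the set $B_i$ is nonempty by strong connectivity and transitive by (1). Let $v_{i+1}$ be its source. Then $v_{i+1}$ has an arc to every other vertex of $B_i$, so (1) holds for $i+1$.

**The cut.** Let $m<n$ be the largest index with $B_m\subseteq T$. It exists because $B_1\subseteq T$. By strong connectivity, some $x\in V_m$ has an in-neighbour outside $V_m$. Put
$$Y=N^-(x)\setminus V_m\neq\emptyset,$$
and note that
$$N^+(x)\setminus V_m\subseteq B_m\subseteq T. \tag{2}$$

*(a) $Y$ is disjoint from $T$.*

Write $x=v_j$, where $j\le m$. A vertex $t\in T\setminus V_m$ is an out-neighbour of $v_1$ outside $V_j$, so $t\in B_j$. By (1) we have $x\to t$, and hence $t\notin Y$.

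*(b) $Y=\{v_{k+1},\dots,v_n\}$ for some $k$ with $m\le k<n$.*

Let $v_i\in Y$ with $i<n$, so that $i>m$. By (1), the set $\{x\}\cup B_i$ lies in $N^+(v_i)$ and is therefore transitive. Its source is $x$ or $v_{i+1}$. If it were $x$, then (2) would give $B_i\subseteq T$, contradicting the maximality of $m$. So $v_{i+1}\to x$, and $v_{i+1}\in Y$.

*(c) Every directed cycle $C$ that meets both $Y$ and $V_k$ meets $T$.*

If $C$ meets $V_m$, then it has an arc leaving $V_m$, so it meets $B_m\subseteq T$. Otherwise, take an arc $y\to z$ of $C$ with $y\in Y$ and $z\in V_k\setminus V_m$. The vertices $x$ and $z$ are distinct out-neighbours of $y$, so they are adjacent. Since $z\notin Y$, we have $x\to z$. Hence $z\in T$ by (2).

**The colouring.** By (a) and (b), we have $T\subseteq V_k$ and $B_k\subseteq Y$. The set $B_k$ is transitive by (1). By induction, $D[V_k]$ has a red/blue dicolouring with $T$ red. By induction with the colours exchanged, $D[Y]$ has one with $B_k$ blue.

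Combine the two colourings. No directed cycle inside $V_k$ or inside $Y$ is monochromatic. Any other directed cycle enters $Y$ at a vertex of $B_k$, which is blue, and by (c) it contains a vertex of $T$, which is red. ∎

## 3. The forbidden-subdigraph statements

Let $S_2^+$ and $S_2^-$ be the stars with two leaves whose arcs point away from and towards the centre, respectively. Let $\vec C_3$ be the directed triangle. Let $W_3^+$ consist of $\vec C_3$ and one further vertex with an arc to each vertex of the triangle.

The two parts of the following corollary are Theorems 2 and 1 of [4]. Part (ii) is the conjecture from [2].

**Corollary 3.** *The maximum dichromatic number is exactly 2 in each of the following classes:*

*(i) the oriented graphs with no induced $S_2^+$ or $W_3^+$;*

*(ii) the oriented graphs with no induced $S_2^+$ or $\vec C_3$, and likewise those with no induced $S_2^-$ or $\vec C_3$.*

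*Proof.* Excluding $S_2^+$ makes every out-neighbourhood a tournament. Excluding $W_3^+$ or $\vec C_3$ as well leaves these tournaments without directed triangles, so they are transitive. Theorem 1 now gives the upper bounds, after reversing all arcs in the case of $S_2^-$. The directed 4-cycle lies in all three classes and needs two colours. ∎

## 4. An example, and credit for the ingredients

**Example.** This example illustrates the role of $m$. Take a directed triangle $a\to b\to c\to a$, add arcs from $a,b,c$ to a new vertex $d$, and add a path $d\to e\to b$. Starting from $v_1=a$, we get $T=\{a,b,d\}$ and the ordering $a,b,c,d,e$, with
$$B_1=\{b,d\},\quad B_2=\{c,d\},\quad B_3=\{d\},\quad B_4=\{e\}.$$
The set $N^-(v_1)=\{c\}$ is not a final segment, so taking $m=1$ would fail. The proof takes $m=3$, $x=b$ and $Y=\{e\}$. It colours $a,b,d$ red and $c,e$ blue.

**Credit.** Strengthening the induction by prescribing a monochromatic transitive set comes from [1] and [4]. So does the idea of applying this hypothesis to the vertices at which a cycle can enter a piece of the digraph. The final step, in which each crossing cycle meets two differently coloured sets, is in the spirit of the "nice sets" of [2].

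Steiner [4] uses the arc from each vertex to the source of its whole out-neighbourhood, and a related choice of arcs appears in [1]. Those arcs can close up into cycles that miss part of the digraph, and Steiner contracts such cycles. The ordering above instead moves to the source of the *unvisited* out-neighbours, so it runs through all vertices. This ordering, together with the choice of $m$ and $Y$, replaces the contractions in both earlier proofs.

## References

Section and theorem numbers for [1] and [4] refer to the arXiv versions.

[1] P. Aboulker, G. Aubian and P. Charbit, Decomposing and colouring some locally semicomplete digraphs, *European Journal of Combinatorics* 106 (2022), 103591. arXiv:2103.07886.

[2] P. Aboulker, P. Charbit and R. Naserasr, Extension of Gyárfás–Sumner conjecture to digraphs, *Electronic Journal of Combinatorics* 28(2) (2021), P2.27. arXiv:2009.13319.

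[3] G. Aubian, *Colouring Digraphs*, PhD thesis, Université Paris Cité, 2023. arXiv:2307.08661.

[4] R. Steiner, On coloring digraphs with forbidden induced subgraphs, *Journal of Graph Theory* 103(2) (2023), 323–339. arXiv:2103.04191.
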